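# The field-road diffusion model on random networks: decay rate, Fujita exponent and fractional limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the field-road system when $\mathbb R^N$ is crossed by a Poisson network of roads with independent diffusivities. The linear solutions decay like $t^{-N/\theta+o(1)}$, where the explicit exponent $\theta\le2$ has three regimes according to the tail of the diffusivities. The Fujita exponent is $\theta/N$, critical case included, and the same number separates systematic invasion from possible extinction under a weak Allee effect. For very heavy tails, this purely local system homogenizes to the fractional heat equation. Our method also gives the Fujita exponent $2/N$ for the original half-space model, which answers a question of Alfaro, Ducasse and Tréton.

## 1. Introduction

This paper concerns the large time behavior of the system
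$$
\begin{cases}
\partial_t v=d\Delta v+\sum_i(\mu u_i-\nu v)\,\delta_{H_i}+f(v), & t>0,\ X\in\mathbb R^N,\\
\partial_t u_i=D_i\Delta u_i+\nu v-\mu u_i, & t>0,\ X\in H_i.
\end{cases}\tag{1.1}
$$
The dimension is $N\ge2$, the *roads* $H_i$ form a locally finite family of hyperplanes, and $d,D_i,\mu,\nu>0$. A population of density $v$ diffuses and reproduces in the *field* $\mathbb R^N$. It exchanges individuals with each road, where its density is $u_i$. If the only road is $\{y=0\}$ and $v$ is even in $y$, then, after halving $u$ and $\nu$, we recover the model of Berestycki, Roquejoffre and Rossi [5]:
$$
\begin{cases}
\partial_t v=d\Delta v+f(v), & y>0,\\
-d\,\partial_yv=\mu u-\nu v, & y=0,\\
\partial_tu=D\Delta u+\nu v-\mu u, & y=0.
\end{cases}\tag{1.2}
$$

That model was designed to explain how transport networks affect biological invasions. Its theory mostly deals with Fisher–KPP reactions and with one road, or two roads bounding a cone [9, 13]. Long range dispersal has been included by postulating a fractional Laplacian on the road [4].

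When small populations grow slowly, dispersal can also cause extinction. For $\partial_tv=\Delta v+v^{1+p}$, all positive solutions blow up exactly when $p\le2/N$ [11, 20]. For the weak Allee effect $v^{1+p}(1-v)$, this is also the condition for every population to invade [3]. With nonlocal dispersal the threshold depends on the tail of the kernel [1].

Alfaro, Ducasse and Tréton [2] computed the fundamental solution of the linear part of (1.2) and proved an upper bound of order $t^{-N/2}\ln t$. Their stated purpose was to find these two thresholds for the field-road system. Fujita exponents have since been obtained for a system of two equations on the same space [19] and for dynamical boundary conditions [14]. These works use explicit formulas, which are unavailable on a network.

We determine both thresholds for (1.2), for every finite network, and for infinite random networks. Finitely many roads never change the exponent $2/N$, whereas a random network can lower it to any value in $(0,2/N)$. We also derive the fractional Laplacian from (1.1), although every individual moves continuously.

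Poisson roads with power-law speeds were introduced by Aldous and Kendall to construct random metrics, see [16]. The closest linear results concern lattice walks whose conductances are constant along lines. Deuschel and Fukushima [8] treat one heavy-tailed family of parallel lines. Two such families have been considered by Deuschel and Elad Altman, and the self-consistent scaling heuristic for such models predicts the exponent $3-2/k$ below.

## 2. Main results

A *datum* is a nonnegative, nontrivial, bounded initial condition whose components are supported in a common ball. We write $B(X,R)$ for a ball, $B_R=B(0,R)$, and $dn$ for the uniform probability on the unit sphere.

A *finite network* is any finite family of roads with any diffusivities $D_i>0$. In a *Poisson network* $\Pi$, the roads are $H_i=\{X\cdot n_i=r_i\}$, where the $(n_i,r_i)$ form a Poisson process of intensity $\lambda\,dn\,dr$ on $\mathbb S^{N-1}\times\mathbb R$. The $D_i$ are independent copies of a random variable $D\ge d$, independent of the positions. We call $\sqrt{D_i}$ the *speed* of $H_i$, and assume that either $\mathbb ED<\infty$ or
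$$
\mathbb P(\sqrt D>w)\sim c_0w^{-k}\quad\text{as }w\to\infty,\qquad c_0>0,\quad 0<k<2.\tag{H$_k$}
$$
Set
$$
\theta=\begin{cases}2&\text{for a finite network, or if }\mathbb ED<\infty,\\ 3-2/k&\text{under }(\mathrm H_k)\text{ with }1\le k<2,\\ k&\text{under }(\mathrm H_k)\text{ with }0<k<1.\end{cases}
$$
The first two theorems hold for every finite network and for almost every Poisson network.

**Theorem 2.1 (Decay rate).** *Let $f\equiv0$. For every datum,*
$$
\|v(t)\|_\infty+\sup_i\|u_i(t)\|_\infty=t^{-N/\theta+o(1)}\qquad\text{as }t\to\infty.
$$

**Theorem 2.2 (Fujita exponent and Allee effect).** *Let $p>0$.*

1. *If $p\le\theta/N$ and $f(v)=v^{1+p}$, every datum leads to blow-up in finite time.*
2. *If $p\le\theta/N$ and $f(v)=v^{1+p}(1-v)$, every datum with $v\le1$ and $u_i\le\nu/\mu$ leads to invasion: $(v,u_i)\to(1,\nu/\mu)$ locally uniformly.*
3. *If $p>\theta/N$, then for both reactions every small enough multiple of a datum gives a global solution which tends uniformly to zero.*

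Even reflection gives the answer to the question of [2].

**Corollary 2.3 (The half-space model).** *For all $d,D,\mu,\nu>0$, these three conclusions hold for (1.2) with the threshold $2/N$.*

Our last result identifies the macroscopic equation. Let $\varpi=\nu\lambda/(\mu+\nu\lambda)$, which is the fraction of the population on the roads at equilibrium.

**Theorem 2.4 (Macroscopic limit).** *Consider a Poisson network, $f\equiv0$, and a datum of total mass $M$. Assume $\mathbb ED<\infty$, or $(\mathrm H_k)$ with $k<1$. For every bounded continuous $\varphi$,*
$$
\int_{\mathbb R^N}\varphi\Big(\frac X{t^{1/\theta}}\Big)v(t,X)+\sum_i\int_{H_i}\varphi\Big(\frac X{t^{1/\theta}}\Big)u_i(t,X)\longrightarrow M\int_{\mathbb R^N}\varphi\,\mathcal K
$$
*in probability, where $\mathcal K$ is the fundamental solution of $\partial_t+\kappa(-\Delta)^{\theta/2}$ at time $1$. If $\mathbb ED<\infty$, then $\kappa=(1-\varpi)d+\varpi\frac{N-1}N\mathbb ED$. If $k<1$, then*
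$$
\kappa=c_0\,\varpi\,(\mu\gamma)^{1-k/2}\,\frac{k\pi/2}{\sin(k\pi/2)}\int(1-(n\cdot e_1)^2)^{k/2}dn,\tag{2.1}
$$
*where $\gamma>0$ is the escape probability defined in Section 6.*

The value of $\theta$ can be guessed from the energy (3.1) below. A cut-off at scale $R$ costs about $R^{N-3}\min(D_i,R^2)$ on each of the roughly $R$ roads it meets, and the sum is of order $R^{N-\theta}$. For $1<k<2$ a few roads dominate this sum, and $\theta$ exceeds the Lévy exponent $k$ which independent rides would produce.

The main difficulty is to show that no function is much cheaper than this cut-off, although the fast roads are far apart and can be reached only through slower ones. Lemma 4.1 does so by a self-improving Poincaré inequality. The critical case of Theorem 2.2 is then reached by an energy argument which tolerates the factor $t^{o(1)}$. We do not identify the macroscopic limit when $1\le k<2$.

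Section 3 describes the underlying diffusion process. Theorems 2.1, 2.2 and 2.4 are proved in Sections 4, 5 and 6 respectively. The Appendix collects facts on Poisson networks.

## 3. The diffusion process on a network

Let $\mathcal S$ be the disjoint union of the field $F=\mathbb R^N$ and of the roads. We identify a state $z\in\mathcal S$ with its position when measuring displacements. Let $m$ be Lebesgue measure on $F$, and $\nu/\mu$ times area on each road. Put $W=v$ on $F$ and $W=W_{H_i}=\mu u_i/\nu$ on $H_i$, so that $W\,dm$ is the population.

The linear system is $\partial_tW=\mathcal LW$, where $\mathcal L$ is associated in $L^2(m)$ with the Dirichlet form [12]
$$
\mathcal E(W)=d\int_F|\nabla v|^2+\sum_i\int_{H_i}\Big(\frac{\nu D_i}\mu|\nabla W_{H_i}|^2+\nu(W_{H_i}-v)^2\Big).\tag{3.1}
$$
Its domain $\mathcal D$ is the closure of the compactly supported functions with $H^1$ components.

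The corresponding particle $Z_t$ moves in the field as a Brownian motion with generator $d\Delta$. It is *captured* by a road $H$ at rate $\nu\,d\ell^H_t$, where
$$
\ell_t^H=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\big|\{s\le t:Z_s\in F,\ \operatorname{dist}(Z_s,H)\le\varepsilon\}\big|.
$$
On $H_i$ it has generator $D_i\Delta$, and it *exits* to the field at rate $\mu$. Each ride lasts an independent exponential time, so there is no explosion. The position is a continuous local martingale.

The semigroup $T_t=e^{t\mathcal L}$ is symmetric, satisfies $T_t1=1$, has a positive kernel, and maps bounded functions to continuous ones. We write $\mathrm P_z$ for the law of the particle and $\mathrm P_g=\int \mathrm P_z\,g\,dm$. Under $\mathrm P_g$, the state $Z_t$ has density $T_tg$. We also set
$$
Z_t^*=\sup_{s\le t}|Z_s-Z_0|,\qquad A_t=\int_0^t\mathbf 1_F(Z_s)\,ds.
$$

Solutions of (1.1) are understood in the mild sense, $W(t)=T_tW_0+\int_0^tT_{t-s}(f(W(s))\mathbf 1_F)\,ds$, and are bounded locally in time. Uniqueness and comparison follow from the Feynman–Kac formula.

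Summing the Nash inequalities of the field and of the roads, and using $\inf D_i>0$, gives $\|W\|_2^2\le s\,\mathcal E(W)+Cs^{-N/2}\|W\|_1^2$ for $0<s\le1$. By Nash's argument [6],
$$
\|T_1\|_{L^1\to L^\infty}\le C.\tag{3.2}
$$

For a Poisson network we use the environment seen from the particle, as in [7]. With $Q=[0,1)^N$, define the probability measure
$$
\mathbf P=(1-\varpi)\,\mathbb E\int_{z\in Q}\mathrm P_z\,m(dz).
$$
By the Mecke formula, $Z_0$ is in the field with probability $1-\varpi$, and the network seen from $Z_0$ then has the law of $\Pi$. Otherwise $Z_0$ is on an additional independent road, with uniform normal and diffusivity distributed as $D$.

Under $\mathbf P$ we only consider functionals which are unchanged when the network and the path are translated together. For events of this kind, $\mathbb E\,\mathrm P_{\mathbf 1_{B_n}}\le C_n\mathbf P$.

**Lemma 3.1 (Stationarity).** *Under $\mathbf P$, the process is reversible, stationary and ergodic. For $\Phi\ge0$,*
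$$
\mathbf E\sum_{\text{captures at }s\le t}\Phi(\Pi,Z_s)=\mu t\,\mathbf E[\Phi(\Pi,Z_0);\,Z_0\notin F].\tag{3.3}
$$

*Proof.* Consider a functional of the path on $[0,t]$, restricted to $\{Z_0\in Q,\ Z_t\in Q+j\}$ with $j\in\mathbb Z^N$. Symmetry of $T_t$ and translation by $-j$ turn its expectation into that of the reversed functional on $\{Z_0\in Q,\ Z_t\in Q-j\}$. Summing over $j$ gives reversibility, and hence stationarity.

A bounded invariant function of this Markov process satisfies $\Phi(\Pi,Z_1)=\Phi(\Pi,Z_0)$ almost surely. By positivity of the kernel it depends only on $\Pi$, so it is constant by ergodicity of $\Pi$. Finally, time reversal exchanges captures with exits, and exits occur at rate $\mu$. ∎

**Lemma 3.2 (Displacement).** *For $t,R\ge1$, we have $\mathbf P(Z_t^*>R)\le C(t/R^\theta)^{1/2}$.*

*Proof.* We may assume $t\le R^\theta$. If $\mathbb ED<\infty$, stationarity bounds the mean quadratic variation by $Ct$, and Doob's inequality applies.

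Assume $(\mathrm H_k)$ and let $w\ge1$. The displacement made in the field and on roads of speed at most $w$ is a martingale, with mean quadratic variation at most $Ctw^{2-k}$.

The probability that a faster road meets $B(Z_0,R)$ is at most $CRw^{-k}$. The probability of visiting one before time $t$ is at most $Ctw^{-k}$. Indeed, a visit lasts a unit of time with probability $e^{-\mu}$, while the mean time spent on these roads before $t+1$ is at most $Ctw^{-k}$. Thus
$$
\mathbf P(Z_t^*>R)\le Ctw^{2-k}R^{-2}+C\min(t,R)\,w^{-k}.
$$
For $k\le1$, the choice $w=R$ gives $Ct/R^\theta$. For $k>1$, the choice $w^2=R^3/t$ gives $C(t/R^\theta)^{k/2}$. ∎

**Lemma 3.3 (Confinement).** *There is a deterministic $b>1/\theta$ such that, for a finite network or almost every Poisson network, each datum $g$ of mass one has the following properties.*

(a) *$\mathrm P_g(Z_t^*>t^{1/\theta+\varepsilon})\to0$ for every $\varepsilon>0$.*

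(b) *For large integers $t$, the particle leaves $B_{t^b}$ before time $t$ with probability at most $t^{-N/\theta}$.*

(c) *$\liminf A_t/t>0$, $\mathrm P_g$-almost surely.*

(d) *For every $\eta>0$ there are $K$ and arbitrarily large $t$ such that, with probability at least $1-\eta$, the particle stays in $B_{Kt^{1/\theta}}$ up to time $t$ and $A_t\ge2t/K$.*

*Proof.* Every datum is dominated by a multiple of some $\mathbf 1_{B_n}$, so countably many null sets suffice. For a Poisson network, (a) and (b) follow from Lemma 3.2, Markov's inequality and the Borel–Cantelli lemma. We use dyadic times for (a) and a large $b$ for (b). The ergodic theorem gives $A_t/t\to1-\varpi$. By Fatou's lemma along integer times,
$$
\mathbb E\liminf_{t\to\infty}\mathrm P_{\mathbf 1_{B_n}}(Z_t^*>Kt^{1/\theta})\le C_nK^{-\theta/2}.
$$
This lower limit therefore decreases to zero almost surely as $K\to\infty$. Together with (c), this gives (d).

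For a finite network, $\mathrm P_z(Z_t^*>R)\le Ct/R^2$. Each stay in the field lasts at least one unit of time with conditional probability bounded below, so the law of large numbers gives (c). The other statements follow. ∎

## 4. The decay rate on a network

In this section $t$ is a large integer, $\Lambda=(\ln t)^2$, and $B\lesssim B'$ means $B\le(\ln t)^CB'$. The constant $C$ does not depend on $t$, on the radii or on the functions. By Lemma A.1 and the local trace inequality,
$$
\sum_i\int_{H_i}\phi^2\lesssim\|\phi\|_{H^1(\mathbb R^N)}^2\qquad\text{if }\operatorname{supp}\phi\subset B_{2t^b}.\tag{4.1}
$$
Let $v_R(X)$ and $V_R(X)$ be the mean and the variance of $v$ on $B(X,R)$. The proof of the next lemma is given at the end of the section.

**Lemma 4.1 (Anomalous Poincaré inequality).** *Let $\sigma>\theta$. For all large $t$, all $W\in\mathcal D$ vanishing outside $B_{t^b}$, and all $1\le R\le t^b$, the field component $v$ of $W$ satisfies*
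$$
\int_{\mathbb R^N}V_R(X)\,dX\lesssim R^\sigma\,\mathcal E(W).\tag{I$_\sigma$}
$$

*Proof of Theorem 2.1.* Let $g$ be a datum of mass one. By Lemma 3.3(a), for large $t$ at least half of the mass of $T_tg$ lies in $B_R$, with $R=2t^{1/\theta+\varepsilon}$. Since $m(B_R)=O(R^N)$, this proves the lower bound.

For the upper bound, let $W$ be as in Lemma 4.1. Writing the variance as a double integral gives $\|v-v_R\|_2^2\le C\int V_{2R}$. Young's inequality gives $\|v_R\|_2^2\le CR^{-N}\|v\|_1^2$. The road components are controlled by (4.1) and the exchange term in $\mathcal E$. Hence
$$
\|W\|_2^2\lesssim R^\sigma\mathcal E(W)+R^{-N}\|W\|_1^2,\qquad1\le R\le t^b/2.\tag{4.2}
$$

Let $T_s^\circ$ be the semigroup killed outside $B_{t^b}$. If $\|h\|_1=1$, then $y(s)=\|T^\circ_sh\|_2^2$ satisfies $y'=-2\mathcal E(T_s^\circ h)$, and $y(1)\le C$ by (3.2). So (4.2) yields
$$
y(s)\le(\ln t)^CR^{-N}+C\exp\Big(-\frac{s-1}{(\ln t)^CR^\sigma}\Big).
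$$
Take $R=t^{(1-\varepsilon)/\sigma}$ and $s=t/2$. By symmetry, $\|T_t^\circ\|_{L^1\to L^\infty}\lesssim t^{-N(1-\varepsilon)/\sigma}$.

By Lemma 3.3(b), the nonnegative function $T_tg-T_t^\circ g$ has mass at most $t^{-N/\theta}$. Applying $T_1$ and (3.2), we obtain on the whole of $\mathcal S$
$$
\|T_{t+1}g\|_\infty\le\|T_t^\circ g\|_\infty+Ct^{-N/\theta}\lesssim t^{-N(1-\varepsilon)/\sigma}.
$$
The norm is nonincreasing in time, and $\varepsilon>0$, $\sigma>\theta$ are arbitrary. ∎

*Proof of Lemma 4.1.* The classical Poincaré inequality gives $(\mathrm I_2)$, so we may assume $(\mathrm H_k)$. We claim that, if $\sigma\ge1$ and $\sigma>3-2/k$, then
$$
(\mathrm I_\sigma)\ \Longrightarrow\ (\mathrm I_{a\sigma}),\qquad a=\frac2{\sigma-1+2/k}<1.\tag{4.3}
$$
This suffices. For $1\le k<2$, the iterates starting from $\sigma=2$ decrease to $3-2/k$. For $k<1$ we have $a\le k$, so finitely many steps give $(\mathrm I_1)$, and one more gives $(\mathrm I_k)$.

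Fix $R$, and let $\rho$ be the power of two in $(R^a/2,R^a]$. If $\rho<\Lambda$, then $R\lesssim1$ and $(\mathrm I_2)$ is enough. Otherwise let $\mathcal F_\rho$ be the family of roads of speed at least $(\rho/\Lambda)^{1/k}$, and let $\mathfrak a$ be the sum of their area measures. All balls used below lie in the region covered by Lemma A.1.

*Step 1: from the field to the fast roads.* Put
$$
O(X)=\frac1{|B_\rho|}\int_{B(X,\rho)}|v(Y)-v(X)|^2dY=V_\rho(X)+|v(X)-v_\rho(X)|^2.
$$
For dyadic $1\le r\le\rho/2$, inclusion of balls gives
$$
|v_r(X)-v_{2r}(X)|^2\le CV_{2r}(X)\le Cr^{-N}\int_{B(X,r)}V_{3r}(Y)\,dY.
$$
Since $\mathfrak a(B(Y,r))\le C\Lambda r^{N-1}$, the hypothesis $(\mathrm I_\sigma)$ implies
$$
\int V_{2r}\,d\mathfrak a\lesssim r^{-1}\int V_{3r}\,dY\lesssim r^{\sigma-1}\mathcal E(W).
$$
Also $\int|v-v_1|^2d\mathfrak a\lesssim\mathcal E(W)$ by (4.1). There are $O(\ln t)$ dyadic scales and $\sigma\ge1$, so
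$$
\int O\,d\mathfrak a\lesssim\rho^{\sigma-1}\mathcal E(W).\tag{4.4}
$$

*Step 2: along a fast road.* Fix $X_0\in B_{2t^b}$, noting that $V_R$ vanishes outside this ball, and put $B^*=B(X_0,11R)$. Let $H\in\mathcal F_\rho$ pass within $2R$ of $X_0$. Denote by $c_H$ the mean of $W_H$ on $H\cap B^*$, and consider the slab
$$
\Theta_H=\{Y\in B(X_0,10R):\operatorname{dist}(Y,H)\le\rho/2\}.
$$
For $Y\in\Theta_H$, the set $H\cap B(Y,\rho)$ has area at least $c\rho^{N-1}$. Fubini's theorem and the Poincaré inequality on $H\cap B^*$ give
$$
\int_{\Theta_H}|v-c_H|^2\le C\rho\int_{H\cap B^*}\big(O+|v-W_H|^2+R^2|\nabla W_H|^2\big).\tag{4.5}
$$

*Step 3: across the network.* Among these roads, let $\mathcal A_j$ ($j=1,2$) consist of those of *type $j$*, meaning that the normal is within an angle $\pi/8$ of $\pm e_j$. Let $S$ be the sum of the left sides of (4.5) over $\mathcal A_1\cup\mathcal A_2$.

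By Lemma A.1, the slabs of each type cover $B(X_0,R)$, and a point lies in at most $C\Lambda$ slabs. As $|\Theta_H|\le C\rho R^{N-1}$, we have $\#\mathcal A_2\ge cR/\rho$.

Two roads of different types make an angle of at least $\pi/4$ and meet within $6R$ of $X_0$. Their slabs therefore share a volume at least $c\rho^2R^{N-2}$. Integrating $|c_H-c_{H'}|^2\le2|v-c_H|^2+2|v-c_{H'}|^2$ over these intersections gives
$$
\rho^2R^{N-2}\sum_{H\in\mathcal A_1,\,H'\in\mathcal A_2}|c_H-c_{H'}|^2\lesssim S.
$$
So some $H'\in\mathcal A_2$ satisfies $\rho R^{N-1}\sum_{H\in\mathcal A_1}|c_H-c_{H'}|^2\lesssim S$. Using the covering by slabs of type 1, we get
$$
|B_R|\,V_R(X_0)\le\int_{B(X_0,R)}|v-c_{H'}|^2\lesssim S.
$$
Integrate in $X_0$, and use (4.4), (4.5) and the lower bound on the speeds in $\mathcal F_\rho$:
$$
\int V_R\lesssim\big(\rho^\sigma+\rho+R^2\rho^{1-2/k}\big)\mathcal E(W)\lesssim R^{a\sigma}\mathcal E(W).
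$$
This is (4.3). ∎

## 5. The Fujita exponent and the Allee effect

Both reactions satisfy $0\le f(v)\le v^{1+p}$ on the range of the solution, and $f(v)\ge v^{1+p}/2$ on $[0,1/2]$. We extend them by zero to $v<0$ and set
$$
J(h)=\tfrac12\mathcal E(h)-\int_FG(h),\qquad G(v)=\int_0^vf.
$$
Kavian [15] proved Fujita's theorem by exhibiting negative energy in self-similar variables. There is no scaling here, and we use truncations of linear solutions instead.

**Lemma 5.1 (Negative energy).** *Let $p\le\theta/N$, and let $W$ be a global solution issued from a datum. Then there are $s>0$ and $h\in\mathcal D$ with $0\le h\le\min(W(s),1/2)$ and $J(h)<0$.*

*Proof.* Write $W_0=M_0g$ with $g$ of mass one, and put $g_s=T_sg$. Then $W(s)\ge M_0g_s$.

*Step 1: for every $M>0$,*
$$
\|(Mg_s-W(s))_+\|_1\to0\qquad\text{as }s\to\infty.\tag{5.1}
$$
By Theorem 2.1, there is $s_0$ such that $Mg_s\le1/2$ for $s\ge s_0$. Put $q=\frac{M_0^{1+p}}{2M}g_s^p\mathbf 1_F$. For $s\ge s_0$,
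$$
f(W)\mathbf 1_F\ge q\,(Mg_s-W).
$$
Indeed, the right side is nonpositive where $W\ge Mg_s$. Elsewhere $W\le1/2$, so that $f(W)\ge(M_0g_s)^{1+p}/2$.

By comparison, $Mg_s-W(s)\le M\tilde g_s$, where $\partial_s\tilde g=\mathcal L\tilde g-q\tilde g$ and $\tilde g_{s_0}=g_{s_0}$. This function is the density of the particle killed at rate $q$ after time $s_0$. Since $\tilde g\le g$ and $\iint q\tilde g\le1$,
$$
\int_{s_0}^\infty\!\!\int_F\tilde g^{\,1+p}<\infty.\tag{5.2}
$$
Suppose the particle survives forever with probability $2\eta>0$. By Lemma 3.3(d), there are $K$ and arbitrarily large $t$ such that, with $R=Kt^{1/\theta}$,
$$
\int_{t/K}^t\int_{F\cap B_R}\tilde g\ge\eta t/K.
$$
Hölder's inequality gives $\int_{t/K}^t\int_F\tilde g^{\,1+p}\ge c\,t^{1-Np/\theta}\ge c$, which contradicts (5.2). Thus $\|\tilde g_s\|_1\to0$, and (5.1) follows.

*Step 2: truncation.* Apply Lemma 3.3(d) with $\eta=1/2$. We obtain $K$, independent of $M$, and a sequence $t\to\infty$ along which $\int_0^t\int_{F\cap B_R}g_s\ge t/K$, where $R=Kt^{1/\theta}$.

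Choose $s_1\ge s_0$ at which the norm in (5.1) is at most $M/(3K)$, and set
$$
y_s=T_{s-s_1}\min(Mg_{s_1},W(s_1)),\qquad s>s_1.
$$
Then $y_s\le\min(W(s),1/2)$, $\|y_s\|_1\le M$ and $\|Mg_s-y_s\|_1\le M/(3K)$. So, for large $t$ in the sequence,
$$
\int_{s_1}^t\int_{F\cap B_R}y_s\ge\frac{Mt}{2K}.\tag{5.3}
$$
For $a>0$ we have $\mathcal E(y_s\wedge a)\le\mathcal E(y_s,y_s\wedge a)$. Testing the linear equation with $y_s\wedge a$ therefore gives $\int_{s_1}^\infty\mathcal E(y_s\wedge a)\,ds\le aM$.

Suppose that $J(y_s\wedge a)\ge0$ for all $s>s_1$ and $a>0$. Then
$$
\int_{s_1}^\infty|F\cap\{y_s>a\}|\,ds\le CMa^{-1-p},\qquad\text{hence}\qquad\int_{s_1}^\infty\!\!\int_F(y_s-a)_+\le CMa^{-p}.
$$
With (5.3), this gives
$$
\frac{Mt}{2K}\le a\,t\,|B_R|+CMa^{-p}.
$$
Choosing $a$ so that $Ca^{-p}=t/(4K)$, we find $M\le C'\,t^{N/\theta-1/p}\le C'$. Here $C'$ depends only on $K,N,p$, whereas $M$ is arbitrary. This contradiction proves the lemma. ∎

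**Lemma 5.2 (Liouville property).** *Let $p\le\theta/N$ and $f(v)=v^{1+p}(1-v)$. The only steady state with $0<U\le1$ is $U\equiv1$.*

*Proof.* Suppose that $f(U)\not\equiv0$ on $F$. Choose a datum $g\le f(U)\mathbf 1_F$ and put $g_s=T_sg$. The mild formulation gives $\int_0^\infty g_s\,ds\le U$.

Let $q=\mathbf 1_Ff(U)/U$. The positive symmetric semigroup generated by $\mathcal L+q$ fixes $U$, so it is an $L^2$ contraction by the Schur test. Consequently, by Theorem 2.1,
$$
\int qg_s^2\,dm\le\mathcal E(g_s)\le\frac Cs\|g_{s/2}\|_2^2\le s^{-1-N/\theta+o(1)}.
$$

Fix $\eta>0$ and a small $\varepsilon>0$. Put $R=t^{1/\theta+\varepsilon}$ and $a=t^{(2N\varepsilon-1)/p}$. For $s\in[t,2t]$, the Cauchy–Schwarz inequality gives
$$
\mathrm P_g\big(Z_s\in F\cap B_R,\ a\le U(Z_s)\le1-\eta\big)^2\le\frac{|B_R|}{\eta a^p}\int qg_s^2\,dm\le t^{-N\varepsilon+o(1)}.
$$
For the smaller values of $U$, we use $p\le\theta/N$:
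$$
\int_0^\infty\mathrm P_g\big(Z_s\in F\cap B_R,\ U(Z_s)<a\big)\,ds\le a|B_R|\le Ct^{N\varepsilon+2N\varepsilon/p}=o(t).
$$
By Lemma 3.3(a) and summation over dyadic intervals, the mean time spent in $F\cap\{U\le1-\eta\}$ before time $t$ is $o(t)$.

The bounded supermartingale $U(Z_s)$ converges almost surely. Lemma 3.3(c) and Fatou's lemma show that its limit is at least $1-\eta$ for every $\eta$, hence equal to $1$. It follows that $\int Ug\,dm\ge\int g\,dm$. This is impossible, since $U<1$ where $g>0$.

Thus $U=1$ on $F$. The road equations then give $U\equiv1$. ∎

*Proof of Theorem 2.2.* (1) Suppose the solution is global, and take $h$ from Lemma 5.1. By comparison, the solution $W$ issued from $h$ is global as well. It is a strong $L^2$ solution of the gradient flow of $J$, and we apply Levine's concavity argument [18]. The function $I(t)=\int_0^t\|W\|_2^2$ satisfies
$$
I''\ge-2(2+p)J(W(t))=2(2+p)\Big(|J(h)|+\int_0^t\|\partial_sW\|_2^2\Big).
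$$
Hence $I'\to\infty$, and $II''\ge(1+p/2)(I'-I'(0))^2$ by the Cauchy–Schwarz inequality. So $I^{-p/4}$ is eventually positive, concave and strictly decreasing, which is absurd.

(2) Take $s$ and $h$ from Lemma 5.1, and minimize $J$ over $\{\phi\in\mathcal D:0\le\phi\le h\}$. A minimizer $h_*$ exists by lower semicontinuity of $\mathcal E$, local compactness in the field, and domination by $h$. It is nonzero, since $J(h_*)<0$.

For $0\le\phi\in\mathcal D$ and $\varepsilon>0$,
$$
J(h_*)\le J((h_*-\varepsilon\phi)_+)\le J(h_*-\varepsilon\phi).
$$
Therefore $\mathcal E(h_*,\phi)\le\int_Ff(h_*)\phi$, that is, $h_*$ is a stationary subsolution.

Let $W_*$ be the solution issued from $h_*$. Testing with $(h_*-W_*)_+$ shows that $W_*\ge h_*$, so $W_*$ is nondecreasing in time. Its limit is a positive steady state, which equals $1$ by Lemma 5.2. The convergence is locally uniform by Dini's theorem, and $W_*(t)\le W(s+t)\le1$.

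(3) By Theorem 2.1, a small enough multiple $W_0$ of a datum satisfies $p\int_0^\infty\|T_sW_0\|_\infty^p\,ds\le1/2$. Then
$$
\Big(1-p\int_0^t\|T_sW_0\|_\infty^p\,ds\Big)^{-1/p}T_tW_0
$$
is a global supersolution which tends uniformly to zero. ∎

## 6. The macroscopic limit

If $\mathbb ED<\infty$, the ergodic theorem shows that the quadratic variation matrix of $Z_t$, divided by $t$, tends almost surely to $2\kappa\,\mathrm{Id}$. Theorem 2.4 then follows from the central limit theorem for continuous martingales.

From now on we assume $(\mathrm H_k)$ with $k<1$. Add to $\Pi$ a road $H$ through the origin. We define $\gamma$ as the probability, averaged over $\Pi$, that a particle starting in the field at the origin is never captured by $H$. It depends neither on the direction nor on the speed of $H$.

**Lemma 6.1 (Transience of a road).** *We have $\gamma>0$.*

*Proof.* Let the particle move in $\Pi$, starting from the uniform density $g$ on $F\cap B_1$. By the occupation formula,
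$$
\int\!\!\int_{-1}^1\mathrm E_g\,\ell_\infty^{\{X\cdot n=r\}}\,dr\,dn\le C\int_0^\infty\!\!\int_F\frac{T_sg}{|X|}\,dX\,ds\le C\int_0^\infty\|T_sg\|_\infty^{1/N}ds.
$$
The last integral is almost surely finite by Theorem 2.1, since $k<1$. So there is a fixed hyperplane $H$ with $\ell^H_\infty<\infty$ almost surely. If $H$ is added as a road, it is avoided forever with probability $\mathrm E_ge^{-\nu\ell^H_\infty}>0$.

A particle starting in the field at a point of $H$ has, at time $1$ and before any capture, a positive density on $F$. The Markov property and invariance under isometries conclude. ∎

Let $\pi_H$ be the orthogonal projection on the direction of $H$, and put $\psi(\zeta)=\mu\gamma/(\mu\gamma+|\zeta|^2)$.

**Lemma 6.2 (One fast road).** *Give $H$ the speed $w$, and start the particle on $H$ at the origin. Let $\Delta_H$ be the sum of the displacements of all its rides on $H$, set to $0$ if there are infinitely many. Let $\beta_K(w)$ be the averaged probability that it visits $H$ after its $K$-th capture by any road. Then*
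$$
\lim_{w\to\infty}\mathbb E\big|\mathrm E_0e^{i\zeta\cdot\Delta_H/w}-\psi(\pi_H\zeta)\big|=0,\qquad\lim_{K\to\infty}\limsup_{w\to\infty}\beta_K(w)=0,
$$
*the first limit being locally uniform in $\zeta$.*

*Proof.* The displacement of one ride is $wY$, where $Y$ has a density on $H$ and $Ee^{i\zeta\cdot Y}=\chi:=\mu/(\mu+|\pi_H\zeta|^2)$. For a particle starting in the field at the origin, let $\tau$ be the time of its first capture by $H$. On bounded functions of $\Pi$, define
$$
\mathcal A_w\Phi(\Pi)=E\big[e^{i\zeta\cdot Y}\Phi(\Pi-wY)\big],\qquad\mathcal R\Phi(\Pi)=\mathrm E^{\rm field}_0\big[\Phi(\Pi-Z_\tau);\,\tau<\infty\big].
$$
The operator $\mathcal R$ does not depend on $w$, and $\mathbb E\,\mathcal R1=1-\gamma$.

Suppose that $\Phi_w\to\Phi$ in $L^2(\mathbb P)$, with a uniform bound. Then $\mathcal A_w\Phi_w\to\chi\,\mathbb E\Phi$, because $\mathcal A_w$ is a contraction and $\Pi$ is mixing. Also $\mathcal R\Phi_w\to\mathcal R\Phi$, because the law of $(\Pi,Z_\tau)$ on $\{\tau<\infty\}$ is absolutely continuous with respect to $\mathbb P\otimes\text{area}$. This remains true when $\zeta$ varies along a convergent sequence.

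The paths with exactly $j+1$ rides on $H$ contribute
$$
(\mathcal A_w\mathcal R)^j\mathcal A_w(1-\mathcal R1)\longrightarrow\chi^{j+1}(1-\gamma)^j\gamma
$$
to the characteristic function. Taking $\zeta=0$ shows that the probability of more than $j$ rides tends to $(1-\gamma)^j$. Since $\gamma>0$, we may sum the limits, and their sum is $\psi(\pi_H\zeta)$.

Let $e_K(\Pi)$ be the probability that $\tau<\infty$ and that at least $K$ captures occur up to time $\tau$. Then $\mathbb Ee_K\to0$. The $(j+1)$-th excursion from $H$ is of this kind with probability $(\mathcal A_w\mathcal R)^j\mathcal A_we_K$, where $\zeta=0$. Hence, for every $j\ge1$,
$$
\limsup_{w\to\infty}\beta_{jK}(w)\le(1-\gamma)^j+j\,\mathbb Ee_K,
$$
which gives the second limit. ∎

*Proof of Theorem 2.4.* Fix $\xi\in\mathbb R^N$, put $R=t^{1/k}$, and work under $\mathbf P$. Number the roads $H_1,H_2,\dots$ by their first capture times $\tau_1<\tau_2<\cdots$, omitting the road of $Z_0$ if there is one. Let $w_j$ be their speeds.

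*Step 1: the discovered roads.* Call an exit *final* if the road is never visited again. Final exits form a stationary ergodic point process of rate $\alpha=\mu\varpi\gamma$, and their normals are uniformly distributed.

Consider a road, other than the current one, which is visited both before and after time $t$. Its last exit before $t$ either lies in $[t-K,t]$ or is followed by a finite return time larger than $K$. Letting $t\to\infty$ and then $K\to\infty$, we see that the mean number of such roads is $o(t)$. This is the Kesten–Spitzer–Whitman argument for the range of a walk. With $n=\lfloor\alpha t\rfloor$, it gives
$$
\frac{\tau_n}t\to1,\qquad\frac1t\sum_{j\le n}\Gamma(H_j)\to\alpha\overline\Gamma\qquad\text{in probability},\tag{6.1}
$$
for every continuous function $\Gamma$ of the direction, with spherical mean $\overline\Gamma$.

Let $\mathcal G_j$ be generated by the positions of all roads, the path up to $\tau_j$, and the speeds of the roads visited before $\tau_j$. Capture rates do not depend on speeds. Therefore $w_j$ is independent of $\mathcal G_j$ and distributed as $\sqrt D$. A similar observation is used for trap models [10].

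*Step 2: reduction to the fast roads.* Fix $\varepsilon>0$, and call a road *fast* if its speed exceeds $\varepsilon R$. As in Lemma 3.2, the displacement made off the fast roads before time $t$ has second moment at most $(C\varepsilon^{2-k}+o(1))R^2$. In the rest of this step and in Step 3, constants may depend on $\varepsilon$.

Each index is fast with probability $O(1/t)$, independently of the others. So the number of fast $j\le n$ is bounded in $L^2$. The road of $Z_0$ is fast with probability $o(1)$.

Let $\mathcal B_K$ be the event that some fast $H_j$ with $j\le n$ is visited after $\tau_{j+K}$. By (3.3),
$$
\mathbf P(\mathcal B_K)\le\mathbf P(\tau_n>2t)+2\mu t\,\mathbb E\big[\beta_K(\sqrt D);\sqrt D>\varepsilon R\big].
$$
Lemma 6.2 then gives
$$
\lim_{K\to\infty}\limsup_{t\to\infty}\mathbf P(\mathcal B_K)=0.\tag{6.2}
$$
Put $X_j=\xi\cdot\Delta_{H_j}/R$ if $j$ is fast, and $X_j=0$ otherwise. The probability of a fast index within $\delta t$ of $n$ is $O(\delta)$. By (6.1) and (6.2), with probability tending to one, $\sum_{j\le n}X_j$ is exactly the scalar product of $\xi/R$ with the displacement made on fast roads before time $t$.

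*Step 3: the characteristic function.* Put $\psi_j=\psi(w_j\pi_{H_j}\xi/R)$ if $j$ is fast, and $\psi_j=1$ otherwise. Uniformly in $j$,
$$
\overline\psi_j:=\mathbf E[\psi_j\mid\mathcal G_j]=1-\frac{\Gamma_\varepsilon(H_j)+o(1)}t,\qquad\Gamma_\varepsilon(H)=c_0k\int_\varepsilon^\infty\frac{1-\psi(y\pi_H\xi)}{y^{k+1}}\,dy.
$$
The products $M_j=\prod_{l\le j}e^{iX_l}/\overline\psi_l$ are uniformly bounded for $j\le n$, and
$$
M_n-1=\sum_{j\le n}M_{j-1}\,\frac{e^{iX_j}-\overline\psi_j}{\overline\psi_j},\qquad|e^{iX_j}-\overline\psi_j|\le2\cdot\mathbf 1_{\{j\text{ fast}\}}+\frac Ct.
$$
Define $M'_{j-1}$ like $M_{j-1}$, counting only the displacements made before $\tau_j$. It is $\mathcal G_j$-measurable. It equals $M_{j-1}$ unless $\mathcal B_K$ occurs or one of the $K$ indices preceding $j$ is fast. So replacing $M_{j-1}$ by $M'_{j-1}$ changes the expectation of the sum by at most $C\mathbf P(\mathcal B_K)^{1/2}+CK/t$.

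Now split $e^{iX_j}-\overline\psi_j$ into $\psi_j-\overline\psi_j$ and $e^{iX_j}-\psi_j$. The first part contributes zero. For the second, we use the strong Markov property at $\tau_j$, given the whole network, and then (3.3). Its total contribution is at most
$$
C\,\mathbf P(\tau_n>2t)^{1/2}+Ct\,\mathbb E\big[\omega_t(\sqrt D);\sqrt D>\varepsilon R\big].
$$
Here $\omega_t(w)\le2$ is the $L^1$ error in Lemma 6.2 for $\zeta=w\xi/R$, averaged over the direction of $H$. For each $L$, this error tends to zero uniformly for $w\in[\varepsilon R,LR]$, and larger speeds contribute $O(L^{-k})$. Thus $\mathbf EM_n\to1$.

By (6.1), $\prod_{j\le n}\overline\psi_j\to e^{-\alpha\overline\Gamma_\varepsilon}$ in probability. Hence $\mathbf E\exp(i\sum_{j\le n}X_j)\to e^{-\alpha\overline\Gamma_\varepsilon}$.

*Step 4: conclusion.* Since $\int_0^\infty\frac{y^{1-k}}{1+y^2}dy=\frac{\pi/2}{\sin(k\pi/2)}$, we have $\alpha\overline\Gamma_\varepsilon\to\kappa|\xi|^k$ as $\varepsilon\to0$, with $\kappa$ given by (2.1). Steps 2 and 3 therefore yield
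$$
\mathbf E\,e^{i\xi\cdot(Z_t-Z_0)/R}\to e^{-\kappa|\xi|^k}.\tag{6.3}
$$
It remains to remove the average over the network. Put $\Phi_t(z)=\mathrm E_ze^{i\xi\cdot(Z_t-z)/R}$. By reversibility, the Markov property at time $t$, and (6.3) at time $2t$,
$$
\mathbf E|\Phi_t(Z_0)|^2=\mathbf E\,e^{i\xi\cdot(Z_{2t}-Z_0)/R}\to e^{-2\kappa|\xi|^k}.
$$
Hence $\Phi_t(Z_0)\to e^{-\kappa|\xi|^k}$ in $L^2(\mathbf P)$.

The Fourier transform of the rescaled population is $\int e^{i\xi\cdot z/R}\Phi_t(z)W_0(z)\,dm$, which thus tends to $Me^{-\kappa|\xi|^k}$ in probability. Fourier inversion proves the theorem for Schwartz functions $\varphi$. Conservation of mass extends it to bounded continuous ones. ∎

## Appendix. Poisson networks

The number of roads meeting $B_R$ is Poisson with mean $2\lambda R$, and is almost surely $O(R)$. The intensity of the hyperplanes meeting two balls of fixed radius tends to zero as the balls move apart. Consequently $\Pi$ is mixing under translations.

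The Mecke formula [17, Theorem 4.1] states that $\mathbb E\sum_{H\in\Pi}\Phi(H,\Pi)$ is the integral of $\mathbb E\,\Phi(H,\Pi\cup\{H\})$ against the intensity measure. In particular, the mean area of roads per unit volume is $\lambda$.

**Lemma A.1 (Regularity of the network).** *Almost surely, for all large integers $t$ and all $X\in B_{t^{2b}}$, the ball $B(X,1)$ meets at most $C\Lambda$ roads, where $\Lambda=(\ln t)^2$. Under $(\mathrm H_k)$, moreover, for every dyadic $\rho\in[\Lambda,t^b]$, the ball $B(X,\rho)$ meets at most $C\Lambda$ roads of $\mathcal F_\rho$, and $B(X,\rho/2)$ meets a road of $\mathcal F_\rho$ of each type.*

*Proof.* Consider balls centered on a fixed, sufficiently fine lattice. The number of roads meeting a ball of radius $2$ is Poisson with bounded mean. The number of roads of $\mathcal F_\rho$ meeting a ball of radius $2\rho$ is Poisson with mean comparable to $\Lambda$. So is the number of those of a given type meeting a ball of radius $\rho/4$.

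For $C$ large, each required bound fails with probability at most $e^{-c\Lambda}$. There are only polynomially many centers and scales, so the Borel–Cantelli lemma applies. ∎

## References

1. M. Alfaro, Fujita blow up phenomena and hair trigger effect: the role of dispersal tails, *Ann. Inst. H. Poincaré C* 34 (2017).
2. M. Alfaro, R. Ducasse, S. Tréton, The field-road diffusion model: fundamental solution and asymptotic behavior, *J. Differential Equations* 367 (2023).
3. D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).
4. H. Berestycki, A.-C. Coulon, J.-M. Roquejoffre, L. Rossi, The effect of a line with non-local diffusion on Fisher-KPP propagation, *Math. Models Methods Appl. Sci.* 25 (2015).
5. H. Berestycki, J.-M. Roquejoffre, L. Rossi, The influence of a line with fast diffusion on Fisher-KPP propagation, *J. Math. Biol.* 66 (2013).
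6. E. Carlen, S. Kusuoka, D. Stroock, Upper bounds for symmetric Markov transition functions, *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987).
7. A. De Masi, P. Ferrari, S. Goldstein, W. Wick, An invariance principle for reversible Markov processes, *J. Statist. Phys.* 55 (1989).
8. J.-D. Deuschel, R. Fukushima, Quenched tail estimate for the random walk in random scenery and in random layered conductance II, *Electron. J. Probab.* 25 (2020).
9. R. Ducasse, Influence of the geometry on a field-road model: the case of a conical field, *J. London Math. Soc.* 97 (2018).
10. L. R. Fontes, P. Mathieu, On the dynamics of trap models in $\mathbb Z^d$, *Proc. London Math. Soc.* 108 (2014).
11. H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, *J. Fac. Sci. Univ. Tokyo* 13 (1966).
12. M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter, 2011.
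13. C. Henderson, K.-Y. Lam, A Hamilton-Jacobi approach to road-field reaction-diffusion models, arXiv:2407.15760.
14. K. Ishige, S. Katayama, T. Kawakami, Fundamental solution to the heat equation with a dynamical boundary condition, arXiv:2410.08430.
15. O. Kavian, Remarks on the large time behaviour of a nonlinear diffusion equation, *Ann. Inst. H. Poincaré C* 4 (1987).
16. W. S. Kendall, From random lines to metric spaces, *Ann. Probab.* 45 (2017).
17. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2018.
18. H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, *Arch. Rational Mech. Anal.* 51 (1973).
19. S. Tréton, Blow-up vs. global existence for a Fujita-type heat exchanger system, *SIAM J. Math. Anal.* 56 (2024).
20. F. B. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, *Israel J. Math.* 38 (1981).
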